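\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\{-1,1\}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpsi}{\overline\psi}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\allowdisplaybreaks[1]

\title{The Balanced Hellinger Conjecture for\\Symmetric Binary-Input Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
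A balanced Boolean function of the input to a channel splits the output
law into two conditional laws. We prove that, for every memoryless
output-symmetric binary-input channel, their Bhattacharyya coefficient is
smallest when the function is a single coordinate. Up to sign there are no
other minimizers, unless the channel is perfect or useless. The inequality
was known for the binary symmetric channel and for antipodal functions.
The proof writes the Hellinger function as a positive mixture of dilations
of the order-$1/2$ function. For each dilation, the channel can be replaced
by a suitable binary symmetric channel, to which the recent
computer-assisted theorem on order-$1/2$ stability applies. For independent
channels that may be asymmetric and unequal, a separate elementary argument
gives the sharp bound at high noise, and the bound up to a factor $3/4$ at
every noise level. The version for biased functions holds for symmetric
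channels at low noise, and fails for the Z-channel.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

A random string of bits is sent over a noisy channel, and the receiver must
answer a yes-or-no question about it whose two answers are equally likely.
The Bhattacharyya coefficient of the two conditional output laws measures
how hard this test is. For binary symmetric noise, the balanced Hellinger
conjecture~\cite{ABCKN17}, now a theorem~\cite{OpenAI26}, says that the
easiest question asks for one bit. Ky~\cite{Ky26} reached the same
conclusion for arbitrary independent channels, provided that complementing
the string reverses the answer. We consider general channels without this
restriction on the question.

Throughout, $X$ is uniform on $\Q^n$ with $n\ge1$. A function
$f:\Q^n\to\Q$ is \emph{balanced} when $\E f=0$ and \emph{antipodal} when
$f(-x)=-f(x)$ for all $x$. The functions $\pm x_i$ are the \emph{signed
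dictators}. The bit $X_i$ passes through a binary-input channel $W_i$, with
an arbitrary measurable output space, and produces $Y_i$. The channels act
independently, and $W$ denotes their product. We call $W_i$
\emph{output-symmetric} if a measurable involution of its output space
exchanges the laws $W_i(\cdot\mid1)$ and $W_i(\cdot\mid-1)$. Binary
symmetric, erasure, and additive Gaussian channels are examples.

The \emph{affinity}, or Bhattacharyya coefficient, of two laws with
densities $p,q$ is $Z(P,Q)=\int\sqrt{pq}$. Put $\psi(t)=\sqrt{1-t^2}$ and
\[
 \cZ_W(f)=\E\,\psi\bigl(\E[f(X)\mid Y]\bigr),\qquad
 \mu_i=\E[X_i\mid Y_i],\qquad Z_i=\E\,\psi(\mu_i).
\]
If $f$ is balanced, the laws of $Y$ given $f(X)=\pm1$ have densities
$1\pm\E[f(X)\mid Y]$ with respect to the law of $Y$. Their affinity is
therefore $\cZ_W(f)$. In particular, $Z_i=\cZ_W(\pm x_i)$ is the
Bhattacharyya parameter of $W_i$. We always write $h=\min_iZ_i$.
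Ky's theorem~\cite[Theorem~1.2]{Ky26} is the inequality
\begin{equation}\label{eq:main}
 \cZ_W(f)\ge h
\end{equation}
for antipodal $f$. Our main result removes antipodality for every
memoryless symmetric channel.

\begin{theorem}[Symmetric channels]\label{thm:main}
Suppose that $W_1=\dots=W_n$ is output-symmetric. Then~\eqref{eq:main}
holds for every balanced Boolean function. Signed dictators attain
equality, and if $0<h<1$, no other balanced Boolean function does.
\end{theorem}

The next theorem allows the channels to be asymmetric and different from
one another.

\begin{theorem}[Independent channels]\label{thm:channels}
Let $W_1,\dots,W_n$ be arbitrary binary-input channels, and let $f$ be a
balanced Boolean function.
\begin{enumerate}
\item[(a)] At every noise level, $\cZ_W(f)\ge\frac34h$.
\item[(b)] If $h\ge0.99$, then~\eqref{eq:main} holds. If also $h<1$,
equality requires $f=\pm x_i$ with $Z_i=h$.
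\end{enumerate}
\end{theorem}

For a function that need not be balanced, the Hellinger conjecture takes
the form
\begin{equation}\label{eq:biased}
 \psi(\E f)-\cZ_W(f)\le1-h.
\end{equation}
Here the symmetry of the channel cannot be dispensed with.

\begin{theorem}[Biased functions]\label{thm:biased}\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $W_1=\dots=W_n$ is output-symmetric and
$\E\mu_1^2\ge0.81$, as is the case when $h\le0.19$.
Then~\eqref{eq:biased} holds for every Boolean function.
\item[(b)] For each $3/5\le h<1$, inequality~\eqref{eq:biased} fails for the
conjunction of two bits sent over a Z-channel with parameter $h$.
\end{enumerate}
\end{theorem}

Thus the natural statement for arbitrary independent channels is that
\eqref{eq:main} holds for all balanced functions. We expect this to be
true, but we do not prove it in full; Section~\ref{sec:scope} describes
what remains. Theorems~\ref{thm:main} and~\ref{thm:biased}(a) use
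computer-assisted results on binary symmetric noise, quoted in
Theorem~\ref{thm:half}. Theorems~\ref{thm:channels}
and~\ref{thm:biased}(b) do not depend on them.

\subsection{Why dilations help}\label{sec:why}

The posterior mean of $f$ is an affine function $u+v\mu_i$ of each $\mu_i$.
One would like to replace $W_i$ by the binary symmetric channel with the
same parameter $h$, without increasing $\E\psi(u+v\mu_i)$. This is not
possible. When $u=1-v$ and $v\downarrow0$, the expectation is asymptotic to
$\sqrt{2v}\,\E\sqrt{1-\mu_i}$. For $0<h<1$, the last factor equals
$h+(1-h)/\sqrt2$ for the erasure channel, which is smaller than its value
$\sqrt{(1+h)/2}$ for the binary symmetric channel.

The order-$1/2$ function
\begin{equation}\label{eq:Phi}
 \Phi(t)=1-\frac{\sqrt{1+t}+\sqrt{1-t}}2,\qquad -1\le t\le1,
\end{equation}
does admit such a replacement, because each of its square roots is
homogeneous. So does every dilation $t\mapsto\Phi(at)$ with $0<a\le1$,
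although the matching binary symmetric channel depends on $a$. The key
observation is that $1-\psi$ is a mixture of these dilations with positive
weights. We therefore compare $W_i$ with a whole family of binary symmetric
channels, one for each $a$. Every comparison is exact for a dictator, so
nothing is lost when we integrate over $a$.

\subsection{Related work}

Anantharam, Bogdanov, Chakrabarti, Jayram, and Nair~\cite{ABCKN17}
conjectured~\eqref{eq:biased} for binary symmetric noise, as a strengthening
of the Courtade--Kumar conjecture~\cite{CK14}. The latter now has several
proofs~\cite{KT26,CGJLMNW26,MB26,KS26}, and a computer-assisted proof
of~\eqref{eq:biased} for that noise is given in~\cite{OpenAI26}. The
low-noise limit of the balanced case was established earlier by Durcik,
Ivanisvili, Roos, and Xie~\cite{DIRX26}. The stronger balanced inequality
for $\Phi$ has been proved by Chen, Watanabe, and Yu~\cite{CWY26} and,
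concurrently, by Javanmard, Mirrokni, and Woodruff~\cite{JMW26}.

All these results concern the binary symmetric channel. The closest work
on other channels is that of Ky~\cite{Ky26}. It bounds $\cZ_W(f)$ by a
nuclear norm and then matches two spectra, which requires a coordinate
flip that reverses the sign of $f$. For balanced functions without such a
flip, we know of no earlier proof of~\eqref{eq:main} for the additive
Gaussian channel. For the erasure channel, \eqref{eq:main} follows at once
from $\psi(t)\ge1-t^2$ and Parseval's identity.

Several of our tools are familiar. Replacing a symmetric channel by a
binary symmetric one is the method of Mrs.\ Gerber's lemma, due to Wyner and
Ziv~\cite{WZ73} and extended by Chayat and Shamai~\cite{CS89};
Hirche~\cite{Hirche20} studies R\'enyi versions. Passing from one convex
function to another by Jensen's inequality is standard for these problems;
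see~\cite{ABCKN17,CN24} and~\cite[Lemma~6]{CWY26}. The induction for
Theorem~\ref{thm:channels}(a) is modelled on Bobkov's~\cite{Bobkov97}. In
part~(b), we treat separately the functions with a dominant coordinate, as
in the work of Samorodnitsky~\cite{Sam16} and Yu~\cite{Yu26} on binary
symmetric noise. The new step behind Theorem~\ref{thm:main} is the mixture
formula, which lets the comparison channel vary with the dilation.

Section~\ref{sec:comparison} proves the mixture formula and the comparison,
and Section~\ref{sec:mainproof} applies them to symmetric channels.
Section~\ref{sec:arbitrary} treats arbitrary independent channels.
Applications are in Section~\ref{sec:applications}, and the counterexample
is in Section~\ref{sec:scope}. Three polynomial inequalities are checked in
Appendix~\ref{app:calculations}.

\section{A comparison with binary symmetric noise}\label{sec:comparison}

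This section involves no Boolean structure. We express the problem through
the variables $\mu_i$, decompose $1-\psi$, and then change one channel at a
time.

\subsection{From channels to posterior means}

We identify a function $g:\Q^n\to\R$ with its multilinear extension
$g(x)=\sum_S\widehat g(S)\prod_{i\in S}x_i$, and abbreviate
$\widehat g(\{i\})$ to $\widehat g(i)$. Given $Y$, the input bits are
independent with means $\mu=(\mu_1,\dots,\mu_n)$. Hence
\[
 \E[g(X)\mid Y]=g(\mu).
\]
If $|g|\le1$ on the cube, the same bound holds on $[-1,1]^n$, and we write
$\cZ_W(g)=\E\psi(g(\mu))$. In each variable separately, such a $g$ has the
form $u+vx_i$ with $|u|+|v|\le1$.

The variables $\mu_i$ are independent and have mean zero. Consequently
\begin{equation}\label{eq:parseval}
 \E g(\mu)^2=\sum_S\widehat g(S)^2\prod_{i\in S}\E\mu_i^2,
 \qquad
 \E\mu_i^2=1-\E\psi(\mu_i)^2\le1-h^2.
\end{equation}
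If $W_i$ is output-symmetric, its involution preserves the law of $Y_i$ and
negates $\mu_i$, so $\mu_i$ is a symmetric random variable. For binary
symmetric noise with correlation $\rho$, the vector $\mu$ has the law of
$\rho\xi$. Here and below, $\xi$ is uniform on $\Q^n$ and independent of
all other variables. In the usual notation, $g(\rho\xi)=T_\rho g(\xi)$.

\subsection{The Hellinger function as a mixture}

Write $(x)_j=x(x+1)\cdots(x+j-1)$. Define a positive measure on $(0,1]$ by
\begin{equation}\label{eq:nu}
 \nu=2\sqrt2\,\bigl(\delta_1+\omega(a)\,da\bigr),\qquad
 \omega(a)=2\sum_{j\ge1}\frac{(1/4)_j(3/4)_j}{j!\,(j-1)!}\,(1-a^2)^{j-1},
\end{equation}
where $\delta_1$ is the unit mass at $1$.

\begin{proposition}[Mixture of dilations]\label{prop:mixture}
For $-1\le t\le1$,
\begin{equation}\label{eq:mixture}
 1-\psi(t)=\int_{(0,1]}\Phi(at)\,d\nu(a).
\end{equation}
\end{proposition}

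\begin{proof}
For $|x|\le1$ we have $1-\sqrt{1-x}=\sum_{k\ge1}c_kx^k$, with
$c_k=\Gamma(k-\frac12)/(2\sqrt\pi\,k!)>0$. Thus
\begin{equation}\label{eq:series}
 1-\psi(t)=\sum_{k\ge1}c_kt^{2k},\qquad
 \Phi(t)=\sum_{k\ge1}c_{2k}t^{2k}.
\end{equation}
All terms are nonnegative, so it suffices to show that
$\int a^{2k}\,d\nu=c_k/c_{2k}$ for $k\ge1$. The duplication formula,
applied to $\Gamma(2k+1)$ and $\Gamma(2k-\frac12)$, gives
\[
 \frac{c_k}{c_{2k}}
 =2\sqrt2\,\frac{\Gamma(k+\frac12)\Gamma(k-\frac12)}
                {\Gamma(k+\frac14)\Gamma(k-\frac14)}.
\]
On the other hand, the beta integral
$2\int_0^1a^{2k}(1-a^2)^{j-1}\,da=(j-1)!/(k+\frac12)_j$ gives
\[
 \int a^{2k}\,d\nu
 =2\sqrt2\sum_{j\ge0}\frac{(1/4)_j(3/4)_j}{j!\,(k+\frac12)_j},
\]
where the term $j=0$ comes from the atom. The two expressions agree by
Gauss's summation theorem~\cite[Theorem~2.2.2]{AAR99},
\[
 \sum_{j\ge0}\frac{(\alpha)_j(\beta)_j}{j!\,(\gamma)_j}
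 =\frac{\Gamma(\gamma)\Gamma(\gamma-\alpha-\beta)}
       {\Gamma(\gamma-\alpha)\Gamma(\gamma-\beta)}
 \qquad(\alpha,\beta>0,\ \gamma>\alpha+\beta),
\]
with $\alpha=\frac14$, $\beta=\frac34$, and $\gamma=k+\frac12$.
\end{proof}

The complete monotonicity of gamma quotients of this kind is
classical~\cite{BI86}. We will need only that $\nu$ is positive, that
$\nu((0,1))>0$, and the size of its atom.

\subsection{Replacing one channel}

By~\eqref{eq:series}, $\Phi$ is even, convex, and strictly increasing on
$[0,1]$. For $0<\theta\le1$, define $F_\theta$ on $[0,\Phi(1)]$ by
$F_\theta(\Phi(s))=\Phi(\theta s)$.

\begin{lemma}[Concavity under dilation]\label{lem:dilation}
The function $F_\theta$ is increasing and concave, and it is strictly
concave when $\theta<1$. Consequently, if $U$ takes values in $[-1,1]$,
$0\le s\le1$, and $\E\Phi(U)\le\Phi(s)$, then
\begin{equation}\label{eq:dilation}
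 \E\Phi(\theta U)\le\Phi(\theta s)\qquad\text{for all }|\theta|\le1.
\end{equation}
Equality for some $0<\theta<1$ forces $|U|=s$ almost surely.
\end{lemma}

\begin{proof}
The case $\theta=1$ is clear, so let $0<\theta<1$. For $0<s<1$,
\[
 F_\theta'(\Phi(s))=\frac{\theta\,\Phi'(\theta s)}{\Phi'(s)}>0.
\]
By~\eqref{eq:series}, $\Phi'(e^x)$ is a sum of distinct exponentials with
positive coefficients. Its logarithm is therefore strictly convex for
$x<0$, and the displayed ratio is strictly decreasing in $s$. This proves
strict concavity. Jensen's inequality now gives
$\E\Phi(\theta U)\le F_\theta(\E\Phi(U))\le\Phi(\theta s)$. Equality requires
$\Phi(U)$ to be constant and equal to $\Phi(s)$. The remaining values of
$\theta$ follow from evenness and $\Phi(0)=0$.
\end{proof}

\begin{lemma}[Channel comparison]\label{lem:comparison}
Let $W_1,\dots,W_n$ be output-symmetric. Fix $0<a\le1$ and $0\le\rho\le1$,
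and suppose that $\E\Phi(a\mu_i)\le\Phi(a\rho)$ for every $i$. Then every
$g:\Q^n\to[-1,1]$ satisfies
\[
 \E\Phi\bigl(a\,g(\mu)\bigr)\le\E\Phi\bigl(a\,g(\rho\xi)\bigr).
\]
\end{lemma}

\begin{proof}
We replace $\mu_i$ by $\rho\xi_i$ for one $i$ at a time, conditioning on the
other variables. It is enough to prove
\begin{equation}\label{eq:one-step}
 \E\Phi\bigl(a(u+v\mu_i)\bigr)\le\E\Phi\bigl(a(u+v\rho\xi_i)\bigr)
 \qquad\text{when }|u|+|v|\le1.
\end{equation}
We may assume $v\ne0$. Then $1\pm au\ge1-|u|\ge|v|>0$, so the numbers
$\theta_\pm=v/(1\pm au)$ lie in $[-1,1]$. If $V$ is a symmetric random
variable in $[-1,1]$, then
\[
 \E\sqrt{1\pm a(u+vV)}
 =\sqrt{1\pm au}\;\E\sqrt{1\pm\theta_\pm aV}
 =\sqrt{1\pm au}\,\bigl(1-\E\Phi(\theta_\pm aV)\bigr).
\]
Lemma~\ref{lem:dilation}, with $U=a\mu_i$ and $s=a\rho$, gives
$\E\Phi(\theta_\pm a\mu_i)\le\Phi(\theta_\pm a\rho)$. Hence, for either
sign, the displayed quantity is at least as large for $V=\mu_i$ as for
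$V=\rho\xi_i$. Substituting in~\eqref{eq:Phi} proves~\eqref{eq:one-step}.
\end{proof}

\section{Proof of the theorems on symmetric channels}\label{sec:mainproof}

\subsection{The order-\texorpdfstring{$1/2$}{1/2} inequality}

We use the following two results without proof.

\begin{theorem}[\cite{CWY26,JMW26}]\label{thm:half}
Let $f:\Q^n\to\Q$.
\begin{enumerate}
\item[(a)] If $f$ is balanced and $0\le\rho\le1$, then
$\E\Phi(f(\rho\xi))\le\Phi(\rho)$.
\item[(b)] If $9/10\le\rho\le1$, then
$\E\Phi(f(\rho\xi))\le\Phi(\E f)+\Phi(\rho)$.
\end{enumerate}
\end{theorem}

Part~(a) is~\cite[Theorem~1]{CWY26} and~\cite[Theorem~1.1]{JMW26}, where it
is written in terms of
$\sqrt{(1+t)/2}+\sqrt{(1-t)/2}=\sqrt2\,(1-\Phi(t))$. Both proofs are
computer-assisted, and the second is reported to be formalized in Lean.
Part~(b) is the order-$1/2$ Tsallis mutual information inequality
of~\cite[Theorem~3.10]{JMW26}. We need it only for
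Theorem~\ref{thm:biased}(a).

\subsection{Balanced functions}

\begin{proposition}[One dilation]\label{prop:one}
If $W_1,\dots,W_n$ are output-symmetric and $f$ is a balanced Boolean
function, then
\[
 \E\Phi\bigl(af(\mu)\bigr)\le\max_i\E\Phi(a\mu_i)\qquad(0<a\le1).
\]
\end{proposition}

\begin{proof}
Let $\rho_a\in[0,1]$ be the solution of
$\Phi(a\rho_a)=\max_i\E\Phi(a\mu_i)$. Then
\begin{equation}\label{eq:chain}
 \E\Phi\bigl(af(\mu)\bigr)\le\E\Phi\bigl(af(\rho_a\xi)\bigr)\le\Phi(a\rho_a).
\end{equation}
The first inequality is Lemma~\ref{lem:comparison}. The second is
Lemma~\ref{lem:dilation} with $U=f(\rho_a\xi)$, $s=\rho_a$, and $\theta=a$;
its hypothesis is Theorem~\ref{thm:half}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variables $\mu_i$ have a common law. By
Propositions~\ref{prop:mixture} and~\ref{prop:one} and Tonelli's theorem,
\[
 1-\cZ_W(f)=\int\E\Phi\bigl(af(\mu)\bigr)\,d\nu(a)
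 \le\int\E\Phi(a\mu_1)\,d\nu(a)=1-h.
\]
This proves~\eqref{eq:main}, and signed dictators attain equality.

Suppose that $0<h<1$ and that $f$ attains equality. Since $\nu((0,1))>0$,
there is an $a\in(0,1)$ for which both inequalities in~\eqref{eq:chain} are
equalities. The variable $|\mu_1|$ is neither almost surely $0$ nor almost
surely $1$, so $0<\rho_a<1$. By Lemma~\ref{lem:dilation},
$|f(\rho_a\xi)|=\rho_a$ everywhere, and therefore
\[
 \sum_S\widehat f(S)^2\rho_a^{2|S|}=\rho_a^2.
\]
We have $\widehat f(\varnothing)=0$ and $\sum_S\widehat f(S)^2=1$. Thus only
singletons carry Fourier weight, and a Boolean function with this property
is a signed dictator.
\end{proof}

The same argument gives information about unequal symmetric channels.

\begin{corollary}[Unequal symmetric channels]\label{cor:unequal}
Let $W_1,\dots,W_n$ be output-symmetric, and let $f$ be a balanced Boolean
function. Then $\cZ_W(f)\ge2(\sqrt2-1)h>0.828\,h$ whenever $h>0$. If one
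index $j$ maximizes $\E\Phi(a\mu_j)$ for all $a$,
then~\eqref{eq:main} holds.
\end{corollary}

\begin{proof}
Subtracting~\eqref{eq:mixture} from its value at $t=1$ gives
$\psi(t)=\int(\Phi(a)-\Phi(at))\,d\nu(a)$, with a nonnegative integrand.
Proposition~\ref{prop:one} then yields
\[
 \cZ_W(f)\ge\int\min_i\E\bigl[\Phi(a)-\Phi(a\mu_i)\bigr]\,d\nu(a).
\]
If one index $j$ attains the minimum for all $a$, the integral equals
$Z_j$. In general, keep only the atom of $\nu$ and use
\[
 2\sqrt2\,\bigl(\Phi(1)-\Phi(t)\bigr)
 =2\bigl(\sqrt{1+\psi(t)}-1\bigr)\ge2(\sqrt2-1)\,\psi(t).\qedhere
\]
\end{proof}

By convexity of $\Phi$, the condition on $j$ holds if every $W_i$ is a
degraded version of $W_j$. This covers Gaussian channels with different
signal-to-noise ratios.

\subsection{Biased functions}

\begin{proof}[Proof of Theorem~\ref{thm:biased}(a)]
Since $t^2\ge1-\psi(t)$, we have $\E\mu_1^2\ge1-h$. This explains the
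sufficient condition $h\le0.19$.

Put $m=\E f$, fix $0<a\le1$, and let $\Phi(a\rho_a)=\E\Phi(a\mu_1)$. The
function $x\mapsto\Phi(a\sqrt x)$ is increasing and convex
by~\eqref{eq:series}. Hence $\rho_a^2\ge\E\mu_1^2\ge0.81$, and
Theorem~\ref{thm:half}(b) applies at $\rho_a$. Extend $F_a$ to $[0,\infty)$
by making it constant beyond $\Phi(1)$. The extension is nondecreasing and
concave and vanishes at zero, so it is subadditive. By
Lemma~\ref{lem:comparison} and Jensen's inequality,
\[
 \E\Phi\bigl(af(\mu)\bigr)
 \le F_a\bigl(\E\Phi(f(\rho_a\xi))\bigr)
 \le F_a\bigl(\Phi(m)+\Phi(\rho_a)\bigr)
 \le\Phi(am)+\E\Phi(a\mu_1).
\]
Integration against $\nu$ gives $1-\cZ_W(f)\le(1-\psi(m))+(1-h)$, which
is~\eqref{eq:biased}.
\end{proof}

\section{Arbitrary independent channels}\label{sec:arbitrary}

We now drop both symmetry and equality of the channels. We use only that
the $\mu_i$ are independent, have mean zero, and satisfy
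$\E\psi(\mu_i)\ge h$. Put
\[
 \eps=1-h,\qquad \eta=1-h^2\le2\eps.
\]

\subsection{One coordinate}

For $|u|+|v|\le1$, write $\psi_\pm=\psi(u\pm v)$ and
$\bpsi=\frac12(\psi_++\psi_-)$. The next lemma comes from the
two-dimensional case of the comparison between affinity and quantum
fidelity~\cite{FC95}, which also underlies~\cite[Proposition~2.1]{Ky26}. We
give a direct proof.

\begin{lemma}[One-coordinate bound]\label{lem:coordinate}
For each $i$,
\begin{align}
 \E\psi(u+v\mu_i)&\ge\sqrt{\bpsi^{\,2}+h^2v^2},\label{eq:coord-a}\\
 \E\psi(u+v\mu_i)&\ge h\,\psi(u)+\eps\,\bpsi^{\,2}.\label{eq:coord-b}
\end{align}
\end{lemma}

\begin{proof}
Put $\Delta^2=\frac12(1-u^2+v^2-\psi_+\psi_-)$. Since
$\psi_+\psi_-\le\frac12(\psi_+^2+\psi_-^2)=1-u^2-v^2$, we have
$\Delta^2\ge v^2$. Expanding the squares shows that, for $|x|\le1$,
\[
 \psi(u+vx)^2
 =\Bigl(\frac{1+x}2\,\psi_++\frac{1-x}2\,\psi_-\Bigr)^2+\Delta^2\psi(x)^2.
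\]
The Euclidean norm is convex, and $\E\mu_i=0$. Therefore
\begin{equation}\label{eq:coord}
 \E\psi(u+v\mu_i)\ge\sqrt{\bpsi^{\,2}+h^2\Delta^2},
\end{equation}
which implies~\eqref{eq:coord-a}. At $x=0$, the identity reads
$\psi(u)^2=\bpsi^{\,2}+\Delta^2$. If $\psi(u)=0$,
then~\eqref{e:trivial} below is not needed, as the right side
of~\eqref{eq:coord-b} vanishes. Otherwise put
$z=\bpsi^{\,2}/\psi(u)^2\in[0,1]$. By concavity in $z$, the right side
of~\eqref{eq:coord} satisfies
\begin{equation}\label{e:trivial}
 \psi(u)\sqrt{h^2+(1-h^2)z}\ge\psi(u)(h+\eps z)
 \ge h\,\psi(u)+\eps\,\bpsi^{\,2}.\qedhere
\end{equation}
\end{proof}

To apply the lemma to a Boolean function, write
\begin{equation}\label{eq:split}
 f(x)=u_0(x')+x_nv_0(x'),\qquad u=u_0(\mu'),\qquad v=v_0(\mu'),
\end{equation}
where a prime means that the last coordinate is omitted. The pair $(u,v)$
is independent of $\mu_n$. Taking expectations in~\eqref{eq:coord-b} gives
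\begin{equation}\label{eq:gain-loss}
 \cZ_W(f)-h\ge\eps\,\E\bpsi^{\,2}-h\,\E\bigl(1-\psi(u)\bigr).
\end{equation}

\subsection{A bound at every noise level}

The following proposition contains Theorem~\ref{thm:channels}(a). Put
$b(m)=\frac3{28}(1-m^2)(7+m^2)$, so that $b(0)=3/4$.

\begin{proposition}\label{prop:constant}
Every Boolean function satisfies $\cZ_W(f)\ge h\,b(\E f)$.
\end{proposition}

\begin{proof}
Keep $h$ fixed and use induction on the number of variables. A function of
no variables is constant, and $b(\pm1)=0$. For the inductive step, put
$m=\E f$ and $d=\E v$. The restrictions of $f$ to $x_n=\pm1$ are Boolean
functions with means $m\pm d$ and posterior means $u\pm v$. Thus
\[
 \E\bpsi\ge h\,\overline b,\qquad
 \overline b=\tfrac12\bigl(b(m+d)+b(m-d)\bigr)\ge0.
\]
By~\eqref{eq:coord-a} and convexity of the Euclidean norm,
$\cZ_W(f)\ge h\,(\overline b^{\,2}+d^2)^{1/2}$. Appendix~\ref{app:profile}
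shows that $\overline b^{\,2}+d^2\ge b(m)^2$.
\end{proof}

The sharp bound holds near a dictator, in a neighborhood that does not
depend on $n$.

\begin{proposition}[Local optimality]\label{prop:local}
Let $0<h<1$. If $f$ is a balanced Boolean function and
$\Pr(f(X)\ne\sigma X_i)\le(1-h)^{(2-h^2)/h^2}$ for some $i$ and some sign
$\sigma$, then~\eqref{eq:main} holds.
\end{proposition}

\begin{proof}
We may take $i=n$ and $\sigma=1$. Let $C_\pm=\{x':f(x',\pm1)=\mp1\}$. By
balance, both sets have measure $c=\Pr(f(X)\ne X_n)$. Their posterior
probabilities $\gamma_\pm=\one_{C_\pm}(\mu')$ satisfy
$u=\gamma_--\gamma_+$ and $\psi_\pm^2=4\gamma_\pm(1-\gamma_\pm)$. With
$N=\E(\gamma_+^2+\gamma_-^2)$, it follows that
\[
 \E\bpsi^{\,2}\ge2c-N,\qquad \E\bigl(1-\psi(u)\bigr)\le\E u^2\le N.
\]
Hence~\eqref{eq:gain-loss} gives $\cZ_W(f)-h\ge2\eps c-N$.
By~\eqref{eq:parseval} and the hypercontractive inequality
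$\norm{T_{\sqrt\eta}\,g}_2\le\norm g_{1+\eta}$~\cite[Chapter~9]{ODonnell14},
we have $N\le2c^{2/(1+\eta)}$. The hypothesis says that
$c^{(1-\eta)/(1+\eta)}\le\eps$, so $N\le2\eps c$.
\end{proof}

\subsection{The sharp bound at high noise}

Write $w(g)=\sum_i\widehat g(i)^2$ for the Fourier weight at level one. The
first lemma treats functions with no dominant coordinate.

\begin{lemma}[Small linear coefficients]\label{lem:small}
Let $g:\Q^n\to[-1,1]$ have mean zero, and suppose that
$|\widehat g(i)|\le1/2$ for all $i$. Then
\[
 \E\bigl(1-\psi(g(\mu))\bigr)\le\eps\bigl(1.07\,w(g)+14\eps\,\E g^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $w=w(g)\le1$, $t=g(\mu)$, $\ell=\sum_i\widehat g(i)\mu_i$, and
$r=t-\ell$. The identity $2(1-\psi(t))=t^2+(1-\psi(t))^2$ and the bound
$1-\psi(t)\le t^2$ give $1-\psi(t)\le\frac12(t^2+t^4)$.
Inequality~\eqref{eq:quartic}, with $x=\ell/t$ when $t\ne0$, gives
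$t^4\le2\ell^4+6t^2r^2\le2\ell^4+6r^2$. Since $\ell$ and $r$ are orthogonal,
\[
 \E\bigl(1-\psi(t)\bigr)\le\tfrac12\E\ell^2+\E\ell^4+\tfrac72\E r^2.
\]
By~\eqref{eq:parseval}, $\E r^2\le\eta^2(\E g^2-w)$. Independence and the
bound on the coefficients give
\[
 \E\ell^4\le\sum_i\widehat g(i)^4\,\E\mu_i^4+3(\E\ell^2)^2
 \le\tfrac14\sum_i\widehat g(i)^2\,\E\mu_i^4+3\eta^2w.
\]
Combining these estimates, we obtain
\[
 \E\bigl(1-\psi(t)\bigr)
 \le\sum_i\widehat g(i)^2\,\E\bigl(\tfrac12\mu_i^2+\tfrac14\mu_i^4\bigr)
   +\tfrac72\eta^2\,\E g^2.
\]
By~\eqref{eq:cubic}, each expectation in the sum is at most
$1.07\,\E(1-\psi(\mu_i))\le1.07\eps$. Finally, $\eta^2\le4\eps^2$.
\end{proof}

We also need the following variant of Khintchine's inequality, due to
K\"onig, Sch\"utt, and Tomczak-Jaegermann~\cite{KST99}. For real numbers
$\beta_i$,
\begin{equation}\label{eq:kst}
 \E\Bigl|\sum_i\beta_iX_i\Bigr|
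 \le\sqrt{2/\pi}\,\Bigl(\sum_i\beta_i^2\Bigr)^{1/2}
   +\bigl(1-\sqrt{2/\pi}\bigr)\max_i|\beta_i|.
\end{equation}
Its use to bound the level-one weight goes back to Friedgut, Kalai, and
Naor~\cite{FKN02}.

\begin{proof}[Proof of Theorem~\ref{thm:channels}(b)]
If $h=1$, then $\mu=0$ almost surely and $\cZ_W(f)=1$. Assume therefore
that $0<\eps\le1/100$, so that $\eta\le1/50$. After permuting the
coordinates and possibly negating $f$, we may assume that
$\alpha=\max_i|\widehat f(i)|$ equals $\widehat f(n)$. Put
$\delta=1-\alpha$. If $\delta=0$, then $f=x_n$ and $\cZ_W(f)=Z_n$. We show
that $\cZ_W(f)>h$ whenever $\delta>0$.

In the decomposition~\eqref{eq:split}, the functions $u_0,v_0$ take values
in $\{0,\pm1\}$, and $|u_0|+|v_0|=1$. Their means are $0$ and $\alpha$.
Hence
\begin{equation}\label{eq:u0}
 w(u_0)\le\E u_0^2=\E|u_0|\le\delta.
\end{equation}

\medskip\noindent\emph{Case 1: $\alpha\le1/2$.}
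We claim that $w=w(f)\le0.8$. If $\alpha\ge0.3$, then~\eqref{eq:u0} gives
$w=\alpha^2+w(u_0)\le1-\alpha(1-\alpha)\le0.79$. If $\alpha<0.3$,
then~\eqref{eq:kst} gives
\[
 w=\E\Bigl[f(X)\sum_i\widehat f(i)X_i\Bigr]\le0.8\sqrt w+0.063.
\]
For $w\ge0.8$ we would have $w-0.8\sqrt w>0.08$, so the claim holds here as
well. Lemma~\ref{lem:small} now yields
$1-\cZ_W(f)\le(0.856+0.14)\eps<\eps$.

\medskip\noindent\emph{Case 2: $\alpha>1/2$.}
Now $|\widehat{u_0}(i)|\le\E|u_0|\le\delta<1/2$, so Lemma~\ref{lem:small}
applies to $u_0$. In view of~\eqref{eq:gain-loss}, it suffices to prove
\begin{equation}\label{eq:target}
 \E\bpsi^{\,2}>1.07\,w(u_0)+0.14\,\delta.
\end{equation}
Put $D=1-u^2-v^2=\frac12(\psi_+^2+\psi_-^2)$. Then
$\bpsi^{\,2}=\frac12(D+\psi_+\psi_-)$, and
$\psi_+\psi_-\ge\min\{\psi_+^2,\psi_-^2\}=D-2|uv|$. Therefore
\begin{equation}\label{eq:two-bounds}
 \bpsi^{\,2}\ge\tfrac12D,\qquad \bpsi^{\,2}\ge D-|u|.
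\end{equation}
The variances of $u_0$ and $v_0$ add up to $1-\alpha^2$. Thus
\eqref{eq:parseval} and~\eqref{eq:u0} give
\[
 \E D\ge(1-\eta)(1-\alpha^2)\ge0.98\,\delta(2-\delta),\qquad
 \E|u|\le(\E u^2)^{1/2}\le\sqrt{\delta/50}.
\]

Suppose first that $1/8\le\delta<1/2$. The second bound
in~\eqref{eq:two-bounds} gives
\[
 \frac{\E\bpsi^{\,2}}\delta\ge0.98(2-\delta)-\frac1{\sqrt{50\delta}}.
\]
The right side is concave in $\delta$. Its values at $1/8$ and $1/2$ are
$1.4375$ and $1.27$. Both exceed $1.21$, and $w(u_0)\le\delta$,
so~\eqref{eq:target} follows.

Suppose next that $0<\delta<1/8$, and let
$\ell_0=\sum_i\widehat{u_0}(i)X_i$. Since $\E\ell_0^4\le3w(u_0)^2$,
H\"older's inequality gives
\[
 w(u_0)=\E[u_0\ell_0]\le\norm{u_0}_{4/3}\norm{\ell_0}_4
 \le\delta^{3/4}\,3^{1/4}\sqrt{w(u_0)}.
\]
Hence $w(u_0)\le\sqrt{3\delta}\,\delta\le0.62\,\delta$, and the right side
of~\eqref{eq:target} is less than $0.81\,\delta$. By the first bound
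in~\eqref{eq:two-bounds}, the left side is at least
$0.49\cdot\frac{15}8\,\delta>0.91\,\delta$.
\end{proof}

\section{Information and testing}\label{sec:applications}

In this section, $B\in\Q$ is a fair bit generated from $X$, possibly with
the help of randomness independent of the channel. Thus $g(x)=\E[B\mid X=x]$
has mean zero. Write $P_\pm$ for the law of $Y$ given $B=\pm1$.

\subsection{Error probability and mutual information}

The functions $g:\Q^n\to[-1,1]$ of mean zero form a polytope. A vertex has
at most one value in $(-1,1)$. The other $2^n-1$ values would then have an
odd sum, which is impossible. So every $g$ is a convex combination of
balanced Boolean functions. Since $\psi$ is concave and $\Phi$ is convex,
the inequalities in Theorems~\ref{thm:main} and~\ref{thm:channels} and in
Proposition~\ref{prop:one} extend to $g$.

\begin{corollary}[Bayes error]\label{cor:bayes}
For the channels of Theorem~\ref{thm:main} or
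Theorem~\ref{thm:channels}(b), $Z(P_+,P_-)\ge h$. Every test between
$P_+^{\otimes k}$ and $P_-^{\otimes k}$ with equal priors has error
probability at least $\frac12(1-\sqrt{1-h^{2k}})$.
\end{corollary}

\begin{proof}
We have $Z(P_+,P_-)=\cZ_W(g)\ge h$. Affinity is multiplicative over
products, and total variation distance is at most $\sqrt{1-Z^2}$ by the
Cauchy--Schwarz inequality. The optimal error is half of one minus that
distance.
\end{proof}

Other mixtures of dilations give other information measures. For
$1/2\le q<2$, let $\Psi_q$ be the even continuous function on $[-1,1]$ with
$\Psi_q(0)=0$ and $\Psi_q''(t)=(1+t)^{q-2}+(1-t)^{q-2}$.

\begin{corollary}[Information of order $q$]\label{cor:orders}
For the channels of Theorem~\ref{thm:main} and $1/2\le q<2$,
\[
 \E\Psi_q\bigl(\E[B\mid Y]\bigr)\le\E\Psi_q(\mu_1).
\]
For $q=1$, this says that $I(B;Y)\le I(X_1;Y_1)$.
\end{corollary}

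\begin{proof}
Let $A$ have the beta distribution with parameters $2-q$ and $q-\frac12$;
for $q=1/2$, let $A=1$. Then $\E A^k=(2-q)_k/(3/2)_k$, and the binomial
series gives $(1-t)^{q-2}=\E(1-At)^{-3/2}$ for $|t|<1$. Integrating twice,
we find $\Psi_q(t)=8\,\E[A^{-2}\Phi(At)]$. Now apply
Proposition~\ref{prop:one}.
\end{proof}

We do not claim the case $q=1$ as new, since the classical comparison
of~\cite{WZ73,CS89} reduces it to the Courtade--Kumar theorem.

\subsection{Linear Gaussian observations}

Let $Y=HX+G$, where $H\in\R^{d\times n}$ and $G\sim\mathcal N(0,\Sigma)$ is
independent of $(X,B)$, with $\Sigma$ positive definite. Let $L$ be the
square of the largest singular value of $M=\Sigma^{-1/2}H$. The following
bound is proved in~\cite[Proposition~5.5]{Ky26} when $g$ is antipodal. We
use the same reduction to a memoryless channel.

\begin{proposition}[Gaussian observations]\label{prop:gaussian}
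Every fair bit $B$ generated from $X$ satisfies $Z(P_+,P_-)\ge e^{-L/2}$.
No better bound in terms of $L$ is possible.
\end{proposition}

\begin{proof}
We may assume $L>0$. Let $U=\sqrt L\,X+G_1$, with
$G_1\sim\mathcal N(0,I_n)$. This is a memoryless output-symmetric channel
with parameter $e^{-L/2}$, so Corollary~\ref{cor:bayes} applies to $U$.
Choose an independent $G_2\sim\mathcal N(0,I_d-MM^{\mathsf T}/L)$. Given
$(X,B)$, the vector $\Sigma^{1/2}(MU/\sqrt L+G_2)$ has the same law as $Y$.
Processing an observation cannot decrease affinity, by concavity of $\psi$.
Equality holds for $H=\sqrt L\,I_n$, $\Sigma=I_n$, and $B=X_1$.
\end{proof}

\section{Scope of the argument}\label{sec:scope}

\subsection{Bias and asymmetry cannot be combined}

\begin{proof}[Proof of Theorem~\ref{thm:biased}(b)]
The Z-channel with parameter $h$ transmits the input $1$ without error and
changes the input $-1$ to $1$ with probability $h^2$. Its two rows have
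affinity $h$. Let $f(x_1,x_2)=1$ exactly when $x_1=x_2=1$, so that
$\psi(\E f)=\sqrt3/2$. Only the output $(1,1)$ leaves $f(X)$ undetermined.
It occurs together with $f(X)=1$ with probability $1/4$, and together with
$f(X)=-1$ with probability $(2h^2+h^4)/4$. Hence
\[
 \cZ_W(f)=\frac h2\sqrt{2+h^2}.
\]
Put $K(h)=h-\frac h2\sqrt{2+h^2}$. Inequality~\eqref{eq:biased} would say
that $K(h)\le1-\sqrt3/2=K(1)$. But $K$ is concave on $[0,1]$, and
$K(3/5)>0.138>K(1)$. Thus $K(h)>K(1)$ for $3/5\le h<1$.
\end{proof}

\subsection{What remains open}

For balanced functions and $h<0.99$, we have not proved~\eqref{eq:main} for
all unequal symmetric channels or for asymmetric channels. For unequal
symmetric channels, the index that is best in Proposition~\ref{prop:one}
may change with $a$. The integral of the minimum in the proof of
Corollary~\ref{cor:unequal} can then be smaller than $h$.

For asymmetric channels, Lemma~\ref{lem:comparison} is not available. This
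case has a different low-noise limit. If $f$ is increasing and $s_f(x)$
counts the neighbors of $x$ at which $f$ takes the other value, then the
Z-channel satisfies
\[
 \lim_{h\downarrow0}\frac{\cZ_W(f)}h
 =2\,\E\Bigl[\one_{\{f(X)=1\}}\sqrt{s_f(X)}\Bigr].
\]
So~\eqref{eq:main} would imply the one-sided isoperimetric inequality
of~\cite[Theorem~1.1]{DIRX26} for increasing sets of measure $1/2$. The
limit of Theorem~\ref{thm:half}(a) controls only the sum of the two
one-sided boundaries.

For biased functions and memoryless symmetric channels, the only missing
ingredient is Theorem~\ref{thm:half}(b) for $\rho<9/10$. With that
inequality, the proof of Theorem~\ref{thm:biased}(a) would
give~\eqref{eq:biased} at every noise level.

\appendix

\section{Auxiliary calculations}\label{app:calculations}

\subsection{The profile inequality}\label{app:profile}

Let $|m|+|d|\le1$, and put
\[
 c=\tfrac3{28},\qquad P=2(1-m^2)(7+m^2),\qquad Q=6+6m^2+d^2.
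\]
In the notation of Proposition~\ref{prop:constant}, $2b(m)=cP$ and
$b(m)-\overline b=cd^2Q$. Hence
$b(m)^2-\overline b^{\,2}=c^2d^2\,Q(P-d^2Q)$. Since $P\le14<Q^2$,
\begin{align*}
 Q(P-d^2Q)&=(6+6m^2)P+d^2(P-Q^2)\le12(1-m^4)(7+m^2)\\
 &\le12(7+m^2-7m^4)\le12\bigl(7+\tfrac1{28}\bigr)<85.
\end{align*}
Finally $85c^2=765/784<1$, so $b(m)^2-\overline b^{\,2}\le d^2$.

\subsection{Two inequalities used at high noise}

For real $x$, the tangent to $2x^4$ at $3/4$ gives
$2x^4\ge\frac{27}8x-\frac{243}{128}$. Therefore
\begin{equation}\label{eq:quartic}
 2x^4+6(1-x)^2\ge1+6\bigl(x-\tfrac{23}{32}\bigr)^2+\tfrac1{512}>1.
\end{equation}

For $|t|\le1$, put $y=\psi(t)\in[0,1]$. Then
$\frac12t^2+\frac14t^4=\frac14(1-y)(1+y)(3-y^2)$. The tangent to $y^3$ at
$0.7$ gives $y^3\ge1.47y-0.686$, and so
\[
 (1+y)(3-y^2)\le3.686+1.53y-y^2\le3.686+0.765^2<4.28.
\]
It follows that
\begin{equation}\label{eq:cubic}
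 \tfrac12t^2+\tfrac14t^4\le1.07\,\bigl(1-\psi(t)\bigr).
\end{equation}

\begin{thebibliography}{99}

\bibitem{ABCKN17}
V.~Anantharam, A.~Bogdanov, A.~Chakrabarti, T.~S.~Jayram, and C.~Nair,
\emph{A conjecture regarding optimality of the dictator function under
Hellinger distance}, Information Theory and Applications Workshop, 2017.

\bibitem{AAR99}
G.~E.~Andrews, R.~Askey, and R.~Roy, \emph{Special Functions}, Cambridge
University Press, 1999.

\bibitem{Bobkov97}
S.~G.~Bobkov, \emph{An isoperimetric inequality on the discrete cube, and an
elementary proof of the isoperimetric inequality in Gauss space}, Annals of
Probability \textbf{25} (1997), 206--214.

\bibitem{BI86}
J.~Bustoz and M.~E.~H.~Ismail, \emph{On gamma function inequalities},
Mathematics of Computation \textbf{47} (1986), 659--667.

\bibitem{CS89}
N.~Chayat and S.~Shamai, \emph{Extension of an entropy property for binary
input memoryless symmetric channels}, IEEE Transactions on Information
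Theory \textbf{35} (1989), 1077--1079.

\bibitem{CWY26}
J.~Chen, S.~Watanabe, and L.~Yu, \emph{Symmetric noise stability on the
hypercube: Order $1/2$}, 2026. arXiv:2612.13118.

\bibitem{CGJLMNW26}
Z.~Chen, A.~Gohari, A.~Javanmard, H.~Lin, V.~Mirrokni, C.~Nair, and
D.~P.~Woodruff, \emph{A proof of the most informative Boolean function
conjecture}, 2026. arXiv:2609.24931.

\bibitem{CN24}
Z.~Chen and C.~Nair, \emph{On the optimality of dictator functions and
isoperimetric inequalities on Boolean hypercubes}, IEEE International
Symposium on Information Theory, 2024, 3380--3385.

\bibitem{CK14}
T.~A.~Courtade and G.~R.~Kumar, \emph{Which Boolean functions maximize
mutual information on noisy inputs?}, IEEE Transactions on Information
Theory \textbf{60} (2014), 4515--4525.

\bibitem{DIRX26}
P.~Durcik, P.~Ivanisvili, J.~Roos, and X.~Xie, \emph{Sharp isoperimetric
inequalities on the Hamming cube II: The critical exponent}, 2026.
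arXiv:2602.20462.

\bibitem{FKN02}
E.~Friedgut, G.~Kalai, and A.~Naor, \emph{Boolean functions whose Fourier
transform is concentrated on the first two levels}, Advances in Applied
Mathematics \textbf{29} (2002), 427--437.

\bibitem{FC95}
C.~A.~Fuchs and C.~M.~Caves, \emph{Mathematical techniques for quantum
communication theory}, Open Systems and Information Dynamics \textbf{3}
(1995), 345--356.

\bibitem{Hirche20}
C.~Hirche, \emph{R\'enyi bounds on information combining}, 2020.
arXiv:2004.14408.

\bibitem{JMW26}
A.~Javanmard, V.~Mirrokni, and D.~P.~Woodruff, \emph{A proof of the
symmetric $q$-stability conjecture for Boolean functions on $[1/2,9]$},
2026. arXiv:2612.11578.

\bibitem{KST99}
H.~K\"onig, C.~Sch\"utt, and N.~Tomczak-Jaegermann, \emph{Projection
constants of symmetric spaces and variants of Khintchine's inequality},
Journal f\"ur die reine und angewandte Mathematik \textbf{511} (1999),
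1--42.

\bibitem{KS26}
D.~Kramer and M.~Saglam, \emph{On the most informative Boolean function
under noise}, 2026. arXiv:2611.05430.

\bibitem{Ky26}
V.~K.~Ky, \emph{The Hellinger conjecture for antipodal Boolean functions},
2026. arXiv:2610.10618.

\bibitem{KT26}
V.~K.~Ky and T.~Tran, \emph{Dictators are most informative}, 2026.
arXiv:2609.24184.

\bibitem{MB26}
H.~Mahdavifar and A.~Beirami, \emph{The most informative bit and beyond: A
proof of the Courtade--Kumar conjecture and multibit extensions}, 2026.
arXiv:2609.26444.

\bibitem{ODonnell14}
R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University
Press, 2014.

\bibitem{OpenAI26}
OpenAI, \emph{Hellinger contraction with arbitrary Boolean output bias},
preprint, 24 September 2026. \url{https://github.com/openai/math}.

\bibitem{Sam16}
A.~Samorodnitsky, \emph{On the entropy of a noisy function}, IEEE
Transactions on Information Theory \textbf{62} (2016), 5446--5464.

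\bibitem{WZ73}
A.~D.~Wyner and J.~Ziv, \emph{A theorem on the entropy of certain binary
sequences and applications: Part I}, IEEE Transactions on Information Theory
\textbf{19} (1973), 769--772.

\bibitem{Yu26}
L.~Yu, \emph{Local optimality of dictator functions with applications to
Courtade--Kumar and Li--M\'edard conjectures}, 2024, revised 2026.
arXiv:2410.10147.

\end{thebibliography}
\end{document}
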